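\documentclass[twoside,a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_n}
\newcommand{\iO}{\int_\Omega}
\newcommand{\muH}{\mu_{\mathcal H}}
\newcommand{\Beta}{\widehat\beta}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\quad}

\title{Sliding modes and sharp reaching times for a phase field\\ tumor model with arbitrary domain and viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Cahn--Hilliard type model of tumor growth whose chemical potential contains the feedback $\rho\sign(\phi-\phi^*)$. Earlier work obtained a sliding mode on $\phi=\phi^*$ when the viscosity $\tau$ is positive and the domain is small. We prove that the sliding mode occurs, for large $\rho$, in every smooth bounded domain and for every $\tau\ge0$. We then determine the reaching time $T^*$ to leading order: $\rho T^*$ tends to $\|(\tau+(-\Delta)^{-1})(\phi_0-\phi^*(0))\|_\infty$ as $\rho\to\infty$, at an algebraic rate that is uniform down to $\tau=0$. Finally, for $\tau>0$, we show that the feedback is asymptotically time optimal among all controls bounded by $\rho$. Singular potentials and moving targets are allowed.

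\medskip
\noindent\textbf{Key words:} sliding mode control, Cahn--Hilliard system, tumor growth, finite time extinction, minimal time.

\medskip
\noindent\textbf{AMS (MOS) Subject Classification:} 35K25, 35K61, 49J20, 92C50, 93B52.
\end{abstract}

\section{Introduction}

In sliding mode control (SMC), a discontinuous feedback brings a system to a chosen manifold in finite time and holds it there in spite of bounded perturbations (see, e.g., \cite{Utkin}). Colli, Gilardi, Marinoschi and Rocca \cite{CGMR} applied this strategy to a simplified form of the tumor growth model of \cite{GLSS}. Their system reads
\begin{align}
&\dt\phi-\Delta\mu=(\gamma_1\sigma-\gamma_2)p(\phi),\label{I1}\\
&\mu=\tau\dt\phi-\Delta\phi+F'(\phi)+\rho\sign(\phi-\phi^*),\label{I2}\\
&\dt\sigma-\Delta\sigma=-\gamma_3\sigma p(\phi)+\gamma_4(\sigma_s-\sigma)+g\label{I3}
\end{align}
in $Q:=\Omega\times(0,T)$, where $\Omega\subset\R^3$. The phase $\phi$ equals $1$ in the tumor and $-1$ in healthy tissue, $\mu$ is its chemical potential, and $\sigma$ is a nutrient. The constants $\gamma_1,\dots,\gamma_4$ measure proliferation, apoptosis, consumption and supply. Further, $p$ is a proliferation function, $\sigma_s$ a reference concentration, $g$ a source and $\tau$ a viscosity. The double-well potential $F$ may be the quartic one, the logarithmic one or the double obstacle one. The last term in \eqref{I2} is the feedback, with gain $\rho$ and target $\phi^*$, and $\sign$ is the subdifferential of the modulus. One prescribes initial values and homogeneous Neumann conditions for $\phi$ and $\sigma$, and a Dirichlet condition for $\mu$.

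The main theorem of \cite{CGMR} states that, for large $\rho$, the phase coincides with $\phi^*$ from some time $T^*<T$ on, provided that
\begin{equation}\label{small}
\tau>0\quad\text{and}\quad C_{sys}:=2C_{sh}|\Omega|^{2/3}/\tau<1 .
\end{equation}
Here $C_{sh}$ is an embedding constant determined by the shape of $\Omega$. The condition arises because $\mu$ is treated as a forcing term in \eqref{I2}, and the available bound $\|\mu\|_\infty\le C_{sys}\,\rho+c$ has to stay below $\rho$. It rules out large domains, small viscosities and the classical Cahn--Hilliard equation.

We briefly review the related literature. SMC for phase field systems began with the study of the Caginalp model in \cite{BCGMR}. The closest work after \cite{CGMR} is that of Colli, Gilardi and Marinoschi \cite{CGM}, who treat time-dependent targets for the viscous Cahn--Hilliard system. They too need $\tau>0$ and a small domain. Colturato \cite{Colt} obtains a sliding mode for a related tumor model with a perturbed reaction-diffusion equation. The recent abstract results of \cite{LRC} concern feedbacks built on $v/\|v\|$, with a Hilbert space norm, which are nonlocal in space. On the side of optimal control, Marinoschi \cite{Mar} derives optimality conditions for minimal time sliding controls, and Ovseevich and Fedorov \cite{OF} prove the asymptotic time optimality of a dry friction feedback for a wave equation. We know of no earlier result that dispenses with the smallness assumption for the feedback in \eqref{I2}, or that identifies its reaching time.

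In this paper we remove both conditions in \eqref{small} and show that
\begin{equation}\label{Ilim}
\lim_{\rho\to\infty}\rho\,T^*=\|(\D+\tau I)(\phi_0-\phi^*(0))\|_\infty ,
\end{equation}
where $\D$ is the inverse of $-\Delta$ with Dirichlet conditions and $\phi_0$ is the initial phase. If $\tau>0$, we also prove that no control of amplitude at most $\rho$, put in place of the feedback, achieves a smaller constant in \eqref{Ilim}.

The existence of the sliding mode follows from the energy method for finite time extinction (see \cite{ADS}, and \cite{CG} for the use of Nash inequalities), applied in a dual norm. That method alone gives only $T^*=O(\rho^{-4/7})$. The constant in \eqref{Ilim} is the extinction time of the gradient flow of the $L^1$ norm in the metric induced by $\D+\tau I$. The link between such flows and obstacle problems is known from \cite{BCNO} (see also \cite{BF}), and that between extinction times and dual norms from \cite{BBCN}. Our task is to carry this value over to the full system, which is a singular perturbation of that flow. Convergence of trajectories does not suffice, since a small error need not vanish quickly. Our main tool is a maximum principle for $(\D+\tau I)(\phi-\phi^*)$, with a boundary layer weight that reconciles the two boundary conditions. It is effective when $\tau\rho^{1/2}$ is large. A quantitative comparison with the limit flow works when $\tau\rho^{1/3}$ is small, and the two ranges overlap.

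Section~\ref{STAT} contains the assumptions and the results, and Section~\ref{WP} establishes well-posedness for $\tau\ge0$. The sliding mode is obtained in Section~\ref{SM}. Time optimality is proved in Section~\ref{OPT}, and Section~\ref{SMALL} completes the proof of \eqref{Ilim}.

\section{Statement of the problem and results}\label{STAT}

Let $\Omega\subset\R^3$ be a smooth bounded domain with boundary $\Gamma$ and outward normal derivative $\dn$. We fix arbitrary numbers $T>0$ and $\bar\tau>0$ and let $\tau$ range over $[0,\bar\tau]$. We write $\|\cdot\|_q$ for $L^q$ norms and put
\[
H:=L^2(\Omega),\quad V:=H^1(\Omega),\quad V_0:=H^1_0(\Omega),\quad W:=\{v\in H^2(\Omega):\dn v=0\}.
\]
On the structure, where $F=\Beta+\widehat\pi$, we assume that
\begin{align}
&\gamma_1,\gamma_2,\gamma_3\ge0,\quad\gamma_4>0,\quad\sigma_s\in\R,\label{H1}\\
&\Beta:\R\to[0,+\infty]\ \text{is convex and l.s.c.},\quad\Beta(0)=0,\quad\beta:=\partial\Beta,\\
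&\widehat\pi\in C^1(\R),\quad\pi:=\widehat\pi{}'\ \text{is Lipschitz continuous with constant }L,\\
&p:\R\to[0,+\infty)\ \text{is bounded and Lipschitz continuous}.
\end{align}
As in \cite{CGMR}, we subtract from $\mu$ the harmonic extension $\muH$ of its boundary datum. We never use that $\muH$ is harmonic, so it may include a further source term. With $\beta^\circ$ the minimal section of $\beta$, the data satisfy
\begin{align}
&g\in L^\infty(Q),\quad\muH\in H^1(0,T;H)\cap L^\infty(Q),\\
&\phi_0\in W,\quad\beta^\circ(\phi_0)\in H,\quad\sigma_0\in V\cap L^\infty(\Omega),\\
&\phi^*\in L^2(0,T;W),\quad\phi^*,\,\dt\phi^*\in L^\infty(Q),\label{H7}\\
&\Delta\phi^*-\xi^*\in L^\infty(Q)\quad\text{for some $\xi^*\in L^2(Q)$ with $\xi^*\in\beta(\phi^*)$ a.e.}\label{H8}
\end{align}
These conditions are implied by the hypotheses of the sliding mode theorem of \cite{CGMR}. With $\gamma_1=\gamma_2=0$, they also cover the setting of the one in \cite{CGM}.

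A \emph{state} for a control $u\in L^\infty(Q)$ is a quadruplet $(\phi,\mu,\sigma,\xi)$ with
\begin{align*}
&\phi\in H^1(0,T;V_0^*)\cap L^\infty(0,T;V)\cap L^2(0,T;W),\quad\tau\phi\in H^1(0,T;H),\\
&\mu\in L^2(0,T;V_0),\quad\sigma\in H^1(0,T;H)\cap L^2(0,T;W),\quad\xi\in L^2(Q)
\end{align*}
that solves
\begin{align}
&\dt\phi-\Delta\mu=(\gamma_1\sigma-\gamma_2)p(\phi)\quad\text{in }L^2(0,T;V_0^*),\label{P1}\\
&\mu=\tau\dt\phi-\Delta\phi+\xi+\pi(\phi)+u-\muH,\quad\xi\in\beta(\phi)\quad\text{a.e.\ in }Q,\label{P2}\\
&\dt\sigma-\Delta\sigma=-\gamma_3\sigma p(\phi)+\gamma_4(\sigma_s-\sigma)+g\quad\text{a.e.\ in }Q,\label{P3}\\
&\phi(0)=\phi_0,\quad\sigma(0)=\sigma_0.\label{P4}
\end{align}
The \emph{closed-loop problem} asks for a control and a state such that
\begin{equation}\label{FB}
u=\rho\zeta,\quad\zeta\in\sign(\phi-\phi^*)\quad\text{a.e.\ in }Q.
\end{equation}
Let $\D:V_0^*\to V_0$ be the inverse of $-\Delta$. We set
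\begin{gather*}
B_\tau:=\D+\tau I,\quad\|v\|_*:=\|\nabla\D v\|_H,\quad\|v\|_{*,\tau}^2:=\|v\|_*^2+\tau\|v\|_H^2,\\
\chi:=\phi-\phi^*,\quad\chi_0:=\phi_0-\phi^*(0),\quad\Lambda_\tau:=\|B_\tau\chi_0\|_\infty ,
\end{gather*}
so that $\|v\|_{*,\tau}^2=\iO vB_\tau v$ for $v\in H$. All constants in the next three theorems depend only on $\Omega$, $T$, $\bar\tau$ and the quantities in \eqref{H1}--\eqref{H8}.

\begin{theorem}\label{Twp}
Assume \eqref{H1}--\eqref{H8}. For all $\tau\in[0,\bar\tau]$ and $\rho>0$ the closed-loop problem has a solution. Its components $\phi$, $\mu$, $\sigma$ are unique, and
\begin{equation}\label{energy}
\int_0^T\|\dt\phi\|_*^2+\rho\sup_{t\in[0,T]}\|\chi(t)\|_1\le C(1+\rho).
\end{equation}
\end{theorem}

Our main result is the following.

\begin{theorem}\label{Tmain}
Assume \eqref{H1}--\eqref{H8}. There are constants $\rho^*$ and $C$ with the following property. For all $\tau\in[0,\bar\tau]$ and $\rho\ge\rho^*$ there is $T^*\in[0,T)$ such that the closed-loop solution satisfies
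\begin{equation}\label{sliding}
\phi(t)\ne\phi^*(t)\ \text{ for }t\in[0,T^*),\qquad\phi(t)=\phi^*(t)\ \text{ for }t\in[T^*,T],
\end{equation}
and
\begin{equation}\label{sharp}
|\rho\,T^*-\Lambda_\tau|\le C\rho^{-1/27}.
\end{equation}
\end{theorem}

To compare the feedback with other controls, let $T_{\min}$ be the infimum of the times $t\in[0,T]$ such that $\phi(t)=\phi^*(t)$ for some state of some control with $\|u\|_\infty\le\rho$.

\begin{theorem}\label{Topt}
Assume \eqref{H1}--\eqref{H8}. There are constants $K$ and $C$ such that, whenever $\tau\in(0,\bar\tau]$ and $\tau\rho^{1/2}\ge K$, property \eqref{sliding} holds for some $T^*<T$ and
\begin{equation}\label{opt}
\Lambda_\tau-\frac{C}{\rho^{1/4}}-\frac{C}{\tau\rho^{1/2}}\le\rho\,T_{\min}\le\rho\,T^*\le\Lambda_\tau+\frac{C}{\tau\rho^{1/2}}\,.
\end{equation}
Hence, if $\tau>0$ is fixed and $\phi_0\ne\phi^*(0)$, then $T^*/T_{\min}\to1$ as $\rho\to\infty$.
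\end{theorem}

\begin{remark}
The estimate is an improvement even under \eqref{small}. The bound on $\rho T^*$ in \cite{CGMR} tends to $\tau\|\chi_0\|_\infty/(1-C_{sys})$. The constant $C_{sh}$ there satisfies $\|\D v\|_\infty\le C_{sh}|\Omega|^{1/6}\|v\|_H$, so that $\Lambda_\tau\le(1+C_{sys}/2)\,\tau\|\chi_0\|_\infty$, which is smaller if $\chi_0\neq0$. We do not claim that the exponents in the remainders are optimal, and we do not prove time optimality for $\tau=0$.
\end{remark}

\begin{remark}
For targets independent of time, \eqref{H7}--\eqref{H8} are necessary: by \eqref{red} below, they hold whenever a bounded control keeps $\phi$ equal to $\phi^*$ on a time interval. For the double obstacle potential they admit the tumor-free target $\phi^*\equiv-1$. For instance, if $\phi_0\equiv1$ and $\Omega$ is a ball of radius $R$, this target is reached at a time $T^*\sim(2\tau+R^2/3)/\rho$.
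\end{remark}

We close the section with some tools. The letter $c$ denotes positive constants, not always the same, with the dependence described before Theorem~\ref{Twp}. In particular, they are independent of $\rho$, $\tau$, $u$ and the auxiliary parameters $\eps$, $k$, $\lambda$ used below. The compactness of $V\subset H$ gives
\begin{equation}\label{ehr}
\|v\|_H^2\le\delta\|\nabla v\|_H^2+c_\delta\|v\|_*^2\quad\text{for }v\in V,\ \delta>0 .
\end{equation}
From the embeddings $V\subset L^6(\Omega)$ and $L^{6/5}(\Omega)\subset V_0^*$ and the H\"older inequality we get
\begin{equation}\label{nash}
\|v\|_*\le c\|v\|_1^{4/5}\|v\|_V^{1/5},\qquad\|v\|_H\le c\|v\|_1^{2/5}\|v\|_V^{3/5}\quad\text{for }v\in V.
\end{equation}
We also use the elliptic estimate $\|\D v\|_{H^2(\Omega)}\le c\|v\|_H$ and the Gagliardo--Nirenberg inequality
\begin{equation}\label{gn}
\|v\|_\infty\le c\|v\|_H^{1/4}\|v\|_{H^2(\Omega)}^{3/4}\quad\text{for }v\in H^2(\Omega).
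\end{equation}

The operator $-\Delta+\beta$ with domain $\{v\in W:\beta^\circ(v)\in H\}$ is maximal monotone in $H$ (see \cite{Barbu,Brezis}), and
\begin{equation}\label{orth}
\|\Delta v\|_H^2+\|\xi\|_H^2\le\|\Delta v-\xi\|_H^2\quad\text{if }v\in W,\ \xi\in H,\ \xi\in\beta(v)\text{ a.e.}
\end{equation}
Indeed, $-\iO\beta^\circ(v)\Delta v\ge0$ by Yosida approximation, and $\xi$ differs from $\beta^\circ(v)$ only on countably many level sets of $v$, where $\Delta v=0$ a.e. By \eqref{orth}, $\phi^*\in L^\infty(0,T;W)$ and $\xi^*\in L^\infty(0,T;H)$. Since $\Beta(r)\le sr$ for $s\in\beta(r)$, lower semicontinuity yields
\begin{equation}\label{init}
\phi^*(0),\,\chi_0\in W,\qquad\Beta(\phi_0),\,\Beta(\phi^*(0))\in L^1(\Omega).
\end{equation}

Finally, for $\tau>0$ let $J_\tau:=(I-\tau\Delta)^{-1}$ with homogeneous Dirichlet conditions. This operator preserves order and $0\le J_\tau1\le1$. For $v,w\in H$,
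\begin{equation}\label{res}
B_\tau v=w\quad\text{implies}\quad\D v=J_\tau w\quad\text{and}\quad\tau v=w-J_\tau w ,
\end{equation}
because $(I-\tau\Delta)\D v=B_\tau v$.

\section{Well-posedness}\label{WP}

We prove Theorem~\ref{Twp} by the scheme of \cite[Sect.~3]{CGMR}, with estimates that do not degenerate at $\tau=0$. Let $\sigma^*:=\max\{\|\sigma_s+g/\gamma_4\|_\infty,\|\sigma_0\|_\infty\}$. The right-hand side of \eqref{P3} is nonpositive where $\sigma>\sigma^*$ and nonnegative where $\sigma<-\sigma^*$. Testing by $(\sigma-\sigma^*)^+$ and $-(\sigma+\sigma^*)^-$ thus shows that $|\sigma|\le\sigma^*$ for every state. Applying $\D$ to \eqref{P1}, we can replace \eqref{P1}--\eqref{P2} by
\begin{equation}\label{red}
B_\tau\dt\phi-\Delta\phi+\xi+\pi(\phi)+u=f:=\muH+\D\bigl((\gamma_1\sigma-\gamma_2)p(\phi)\bigr),
\end{equation}
and $\|f\|_\infty\le c$ whatever the control is.

\step{Uniqueness}
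Let $\phi$ and $\sigma$ denote the differences of two closed-loop solutions. We test the differences of \eqref{red} and \eqref{P3} by $\phi$ and $\sigma$, respectively. As $\beta$ and $\sign$ are monotone and both nutrients are bounded,
\[
\frac12\frac d{dt}\bigl(\|\phi\|_{*,\tau}^2+\|\sigma\|_H^2\bigr)+\|\nabla\phi\|_H^2\le c\bigl(\|\phi\|_H^2+\|\sigma\|_H^2\bigr).
\]
Then \eqref{ehr} and the Gronwall lemma give $\phi=\sigma=0$, and \eqref{P1} determines $\mu$.

\step{Approximation}
For $\eps\in(0,1)$ we replace $\tau$ by $\tau+\eps$, and $\beta$, $\sign$ by their Yosida approximations $\beta_\eps$, $\sign_\eps$. Their primitives vanishing at $0$ satisfy $0\le\Beta_\eps\le\Beta$ and $|r|-\eps\le|r|_\eps\le|r|$. We also truncate $\sigma$ at $\pm\sigma^*$ in the products $\sigma p(\phi)$. Give $H\times H$ the Hilbert norm built from $\|\cdot\|_{*,\tau+\eps}$ and $\|\cdot\|_H$. In this space, \eqref{red}, \eqref{P3} and \eqref{FB} become a Lipschitz perturbation of the gradient flow of the Dirichlet integral, with square integrable forcing. So there is a solution $(\phi_\eps,\sigma_\eps)$ satisfying \eqref{P4}, with both components in $H^1(0,T;H)\cap L^2(0,T;W)$. The above argument gives $|\sigma_\eps|\le\sigma^*$, and the truncation is inactive.

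\step{A priori estimates}
We test the approximate equation \eqref{red} by $\dt\phi_\eps$. In the feedback term we write $\dt\phi_\eps=\dt(\phi_\eps-\phi^*)+\dt\phi^*$, and in the term with $\muH$ we integrate by parts in time. By \eqref{init} and the at most quadratic growth of $\widehat\pi$,
\begin{align*}
&\int_0^t\|\dt\phi_\eps\|_{*,\tau+\eps}^2+\frac12\|\phi_\eps(t)\|_V^2+\rho\iO|\phi_\eps(t)-\phi^*(t)|_\eps\\
&\qquad\le c(1+\rho)+c\|\phi_\eps(t)\|_H^2+c\int_0^t\bigl(\|\phi_\eps\|_H^2+\|\dt\phi_\eps\|_*\bigr).
\end{align*}
From \eqref{ehr} and $\|\phi_\eps(t)\|_*^2\le\|\phi_0\|_*^2+2\int_0^t\|\phi_\eps\|_*\|\dt\phi_\eps\|_*$ we have
\[
\|\phi_\eps(t)\|_H^2\le\delta\|\phi_\eps(t)\|_V^2+\delta\int_0^t\|\dt\phi_\eps\|_*^2+c_\delta\Bigl(1+\int_0^t\|\phi_\eps\|_H^2\Bigr).
\]
For small $\delta$, the Young inequality and the Gronwall lemma bound the left-hand side of the previous estimate by $c(1+\rho)$. The equation then shows that $\Delta\phi_\eps-\beta_\eps(\phi_\eps)$ is bounded in $L^2(Q)$ uniformly in $\eps$. By \eqref{orth} for $\beta_\eps$, so are its two terms separately. Parabolic regularity bounds $\sigma_\eps$ in $H^1(0,T;H)\cap L^2(0,T;W)$.

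\step{Conclusion}
Along a subsequence, all these quantities and $\sign_\eps(\phi_\eps-\phi^*)$ converge weakly or weakly star, and $\eps\dt\phi_\eps\to0$ in $L^2(Q)$. By the Aubin--Lions--Simon lemma \cite[Sect.~8, Cor.~4]{Simon}, $\phi_\eps$ and $\sigma_\eps$ converge strongly in $C^0([0,T];H)$. This identifies the limits of the Lipschitz terms and, by maximal monotonicity, gives $\xi\in\beta(\phi)$ and $\zeta\in\sign\chi$. With $\mu:=\D((\gamma_1\sigma-\gamma_2)p(\phi)-\dt\phi)$ we obtain a solution, and \eqref{energy} follows by lower semicontinuity.\qed

\section{Existence of sliding modes}\label{SM}

For the closed-loop solution, \eqref{red} reads
\[
B_\tau\dt\chi-\Delta\chi+\xi-\xi^*+\pi(\phi)-\pi(\phi^*)+\rho\zeta=f-B_\tau\dt\phi^*+\Delta\phi^*-\xi^*-\pi(\phi^*).
\]
The right-hand side is bounded in $L^\infty(Q)$ by a constant $M\ge1$ independent of $\rho$ and $\tau$. Multiplying by $\chi$ and using the monotonicity of $\beta$, we find
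\begin{equation}\label{key}
(B_\tau\dt\chi-\Delta\chi)\,\chi\le(M-\rho)|\chi|+L\chi^2\quad\text{a.e.\ in }Q.
\end{equation}

\begin{lemma}\label{Lext}
Let $\Psi(s):=\rho^{-8/9}s^{4/9}+\rho^{-4/7}\tau^{5/7}s^{2/7}$. There is a constant $C_0$ such that, for all $\tau\in[0,\bar\tau]$, $\rho\ge2M$ and $t_0,t\in[0,T]$,
\[
\chi(t)=0\quad\text{whenever}\quad t\ge t_0+C_0\Psi\bigl(\|\chi(t_0)\|_{*,\tau}^2\bigr).
\]
\end{lemma}

\begin{proof}
Set $y:=\|\chi\|_{*,\tau}^2$ and $E:=\|\chi\|_V^2+\rho\|\chi\|_1$. Integration of \eqref{key} over $\Omega$ gives
\[
y'+2\|\chi\|_V^2+\rho\|\chi\|_1\le2(L+1)\|\chi\|_H^2 .
\]
By \eqref{ehr}, $y'+E\le\kappa y$ a.e.\ for some $\kappa=\kappa(\Omega,L)>0$. On the other hand, \eqref{nash} yields
\[
y\le c\rho^{-8/5}E^{9/5}+c\,\tau\rho^{-4/5}E^{7/5}.
\]
One of the two summands is at least $y/2$, and in either case $E\,\Psi'(y)\ge1/c$ if $y>0$. The function $Y(t):=e^{-\kappa(t-t_0)}y(t)$ satisfies $Y\le y$ and $Y'\le-e^{-\kappa T}E$ on $(t_0,T)$. Since $\Psi'$ is decreasing, we obtain
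\[
\frac d{dt}\Psi(Y)\le-e^{-\kappa T}E\,\Psi'(y)\le-\frac1{C_0}\quad\text{as long as }Y>0 .
\]
As $Y$ is nonincreasing, it stays at zero once it gets there. The claim follows.
\end{proof}

Taking $t_0=0$, we see that $\chi(t)=0$ for $t\ge c\rho^{-4/7}$. Hence, for $\rho$ above a threshold independent of $\tau$, the function $\chi$ has a first zero $T^*<T$. The choice $t_0=T^*$ then proves \eqref{sliding}.

\begin{remark}
The lemma also gives a sliding mode in the Neumann case, which is left untreated in \cite{CGM}. Let $\gamma_1=\gamma_2=0$ and $\tau>0$, impose $\dn\mu=0$, and consider any solution with $\phi\in H^1(0,T;H)\cap L^2(0,T;W)$. Mass is now conserved, so we assume that $\phi^*(t)$ has the mean value of $\phi_0$ for all $t$. Let $\mathcal N$ invert $-\Delta$ with Neumann conditions on functions of zero mean. Then $\mu+\mathcal N\dt\phi$ is constant in space and drops out on testing by $\chi$. The proof above applies with $\mathcal N$ in place of $\D$ and gives \eqref{sliding} for large $\rho$, with $T^*\le c\rho^{-4/7}$, in every domain.
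\end{remark}

\section{Asymptotic time optimality}\label{OPT}

Here we prove Theorem~\ref{Topt}. We let $\tau\in(0,\bar\tau]$ and write $B$, $J$ for $B_\tau$, $J_\tau$. For a real number $k\ge2$ we introduce the weight
\[
h:=1+\frac2k\,b^k,\quad\text{where}\quad b:=1-J1 .
\]

\begin{lemma}\label{Lh}
We have $1\le h\le1+2/k\le2$, $Jh\le1$ and $\Delta h\le ck/\tau$ in $\Omega$, and $\dn h=-2\dn J1$ on $\Gamma$.
\end{lemma}

\begin{proof}
The smooth function $b$ satisfies $0\le b\le1$, $\tau\Delta b=b$ and $b|_\Gamma=1$. This gives the first and the last claim. Next, $b-b^2$ vanishes on $\Gamma$ and
\[
(I-\tau\Delta)(b-b^2)=b^2+2\tau|\nabla b|^2\ge b^2 .
\]
Hence $J(b^2)\le b-b^2$ and $Jh\le1-b+J(b^2)\le1$. Finally, $\|\nabla v\|_\infty^2\le c\|v\|_\infty\|\Delta v\|_\infty$ for smooth $v$ vanishing on $\Gamma$, by \cite[Lemma~A.2]{BBH}. With $v=J1$ we get $|\nabla b|^2\le c/\tau$. Therefore $\Delta h=2b^k/\tau+2(k-1)b^{k-2}|\nabla b|^2\le ck/\tau$.
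\end{proof}

The next lemma is the announced maximum principle. As is classical in invariance proofs (cf.\ \cite[Ch.~IV]{Brezis}), we estimate the distance to a convex set, here $\{v:|Bv|\le rh\}$ in the norm $\|\cdot\|_{*,\tau}$. The weight is built so that $v$ minus its projection has the sign of $v$, and so that the boundary terms are favorable.

\begin{lemma}\label{Lmax}
There is a constant $C_1=C_1(\Omega,L,\bar\tau)$ with the following property. Let $a\in\R$ and let $v\in H^1(0,t_1;H)\cap L^2(0,t_1;W)$ satisfy
\begin{equation}\label{sub}
(B\dt v-\Delta v)\,v\le a|v|+Lv^2\quad\text{a.e.\ in }\Omega\times(0,t_1).
\end{equation}
Let $r:[0,t_1]\to[0,+\infty)$ be affine, with $\|Bv(0)\|_\infty\le r(0)$ and
\begin{equation}\label{speed}
r'h\ge a+C_1k\tau^{-2}r\quad\text{in }\Omega\times(0,t_1).
\end{equation}
Then $|Bv(t)|\le r(t)h$ a.e.\ in $\Omega$ for every $t\in[0,t_1]$.
\end{lemma}

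\begin{proof}
\emph{The distance functional.} For fixed $v\in H$ and $r\ge0$ define
\[
\Phi(v,r):=\max_{z\in H}\Bigl\{\iO zBv-\frac12\|z\|_{*,\tau}^2-r\iO h|z|\Bigr\}.
\]
The maximizer $z=z(v,r)$ is unique and is characterized by
\begin{equation}\label{EL}
w:=B(v-z)\in rh\sign z\quad\text{a.e.\ in }\Omega .
\end{equation}
Testing \eqref{EL} by $z$ gives $\Phi(v,r)=\frac12\|z\|_{*,\tau}^2$ and $\|z\|_{*,\tau}\le\|v\|_{*,\tau}$. In particular, $\Phi(v,r)=0$ if and only if $|Bv|\le rh$. Using $z$ as a competitor for another pair $(\tilde v,\tilde r)$, we find
\[
\Phi(v,r)-\Phi(\tilde v,\tilde r)\le\iO zB(v-\tilde v)-(r-\tilde r)\iO h|z| .
\]
So $\Phi$ is Lipschitz continuous on bounded sets, and $\Phi(t):=\Phi(v(t),r(t))$ is absolutely continuous. Backward difference quotients give
\begin{equation}\label{chain}
\Phi'\le\iO zB\dt v-r'\iO h|z|\quad\text{a.e.\ in }(0,t_1),
\end{equation}
where $z=z(v(t),r(t))$. We fix a time at which \eqref{sub} and \eqref{chain} hold and $v\in W$.

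\emph{The sign of $z$.} By \eqref{res}, $\tau(v-z)=w-Jw$ and $-\Delta Jw=v-z$. Since $|w|\le rh\le2r$ and $|Jw|\le rJh\le r$, we have
\begin{equation}\label{vz}
|v-z|\le3r/\tau\quad\text{and}\quad G_\pm:=rh\mp Jw\ge0 .
\end{equation}
From $\tau v+Jw=\tau z+w$ and \eqref{EL} we read off that
\begin{equation}\label{zpm}
\tau z^\pm=(\pm\tau v-G_\pm)^+ .
\end{equation}
Thus $z^\pm\in V$, and $z/v\in(0,1]$ wherever $z\ne0$. On that set we multiply \eqref{sub} by $z/v$. In view of \eqref{vz}, we obtain
\begin{equation}\label{subz}
(B\dt v-\Delta v)\,z\le(a+3Lr/\tau)|z|+Lz^2\quad\text{a.e.\ in }\Omega .
\end{equation}

\emph{The diffusion term.} The functions $G_\pm$ belong to $H^2(\Omega)$. Lemma~\ref{Lh} and \eqref{vz} give
\[
\Delta G_\pm=r\Delta h\pm(v-z)\le ckr/\tau,\qquad\dn G_\pm=-\dn J(2r\pm w)\ge0 .
\]
The last inequality holds because $2r\pm w$ is bounded and nonnegative, so that $J(2r\pm w)$ is a nonnegative $C^1(\overline\Omega)$ function vanishing on $\Gamma$. By \eqref{zpm} and the Green formula,
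\[
\pm\tau\iO\nabla v\cdot\nabla z^\pm=\tau\iO|\nabla z^\pm|^2-\iO z^\pm\Delta G_\pm+\int_\Gamma z^\pm\dn G_\pm\ge-\frac{ckr}{\tau}\iO z^\pm .
\]
Adding the two inequalities and using $\dn v=0$, we get $\iO z\Delta v\le ck\tau^{-2}r\|z\|_1$.

We insert this bound and \eqref{subz} into \eqref{chain}. As $1/\tau\le\bar\tau k/\tau^2$, a suitable $C_1$ gives
\[
\Phi'\le\iO\bigl(a+C_1k\tau^{-2}r-r'h\bigr)|z|+L\|z\|_H^2\le\frac{2L}\tau\,\Phi ,
\]
where we have used \eqref{speed}. Since $\Phi(0)=0$, it follows that $\Phi\equiv0$.
\end{proof}

Now we choose $k:=\tau\rho^{1/2}\ge K\ge2$. Then $k\tau^{-2}=\rho/k$ and $\rho\ge k^2/\bar\tau^2$. For large $K$ the gain $\rho$ is therefore large, and \eqref{sliding} holds by Section~\ref{SM}. Clearly $T_{\min}\le T^*$. If $\Lambda_\tau=0$, both times vanish, so we assume $\Lambda_\tau>0$. Note also that $\Lambda_\tau\le c$.

\step{The upper bound}
By \eqref{key}, $v=\chi$ satisfies \eqref{sub} with $a=M-\rho$. We put
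\[
\nu:=\frac{\rho-M-C_1\Lambda_\tau\rho/k}{1+2/k}\ge\rho\Bigl(1-\frac ck\Bigr),\qquad r(t):=\Lambda_\tau-\nu t,\qquad t_1:=\frac{\Lambda_\tau}\nu .
\]
For large $K$ we have $\nu\ge\rho/2$ and $t_1<T$. Condition \eqref{speed} holds, since $r\le\Lambda_\tau$ and $r'h\ge-\nu(1+2/k)=a+C_1\Lambda_\tau\rho/k$. Lemma~\ref{Lmax} gives $B\chi(t_1)=0$, whence $\chi(t_1)=0$ and $\rho T^*\le\rho t_1\le\Lambda_\tau+c/k$.

\step{The lower bound}
We apply the lemma to the displacement from the initial datum, which we first regularize. Let $\psi\in W$ and $\xi_\psi\in\beta(\psi)$ solve
\[
-\Delta\psi+\xi_\psi=\rho(\phi_0-\psi).
\]
The right-hand side is a Yosida approximation of $-\Delta+\beta$ evaluated at $\phi_0$, so its norm in $H$ is at most $\|\Delta\phi_0-\beta^\circ(\phi_0)\|_H$. Thus $\|\phi_0-\psi\|_H\le c/\rho$ and, by \eqref{orth}, $\|\psi\|_{H^2(\Omega)}\le c$. Now \eqref{gn} yields
\[
\|\phi_0-\psi\|_\infty\le c\rho^{-1/4},\qquad\|\Delta\psi-\xi_\psi\|_\infty\le c\rho^{3/4}.
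\]

Consider any state of a control with $\|u\|_\infty\le\rho$ such that $\phi(t_1)=\phi^*(t_1)$. We may assume that $\rho t_1\le\Lambda_\tau$. By \eqref{red} and monotonicity, $v:=\phi-\psi$ satisfies \eqref{sub} with $a=\rho+c\rho^{3/4}$, and $r_0:=\|Bv(0)\|_\infty\le c\rho^{-1/4}$. This time we take
\[
r(t):=r_0+\nu t,\qquad\nu:=a+C_1(r_0+2\Lambda_\tau)\frac\rho k\le\rho\Bigl(1+c\rho^{-1/4}+\frac ck\Bigr).
\]
For large $K$ we have $\nu\le2\rho$. Then $r\le r_0+2\Lambda_\tau$ on $[0,t_1]$, and \eqref{speed} holds because $h\ge1$. Since $\chi_0=v(0)-v(t_1)+\phi^*(t_1)-\phi^*(0)$, Lemma~\ref{Lmax} and \eqref{H7} give
\[
\Lambda_\tau\le r_0+\Bigl(1+\frac2k\Bigr)(r_0+\nu t_1)+c\,t_1\le\rho t_1+c\rho^{-1/4}+\frac ck\,.
\]
This is the first inequality in \eqref{opt}, and Theorem~\ref{Topt} is proved.\qed

\section{The reaching time for small viscosity}\label{SMALL}

It remains to prove \eqref{sharp}. If $\tau\ge\rho^{-4/9}$, then $\tau\rho^{1/2}\ge\rho^{1/18}$, and \eqref{sharp} follows from \eqref{opt} for large $\rho$. So we assume from now on that $\rho\ge1$ is large and
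\begin{equation}\label{lam}
0\le\tau\le\rho^{-4/9},\quad\text{and we set}\quad\lambda:=\max\{\tau,\rho^{-2/3}\}\le\rho^{-4/9}.
\end{equation}
We compare $\chi$ with the solution of the limit flow with the artificial viscosity $\lambda$, namely
\begin{equation}\label{flow}
B_\lambda\dt z+\rho\eta=0,\quad\eta\in\sign z,\quad z(0)=\chi_0 .
\end{equation}
This is the gradient flow of the continuous convex functional $\rho\|\cdot\|_1$ in $(H,\|\cdot\|_{*,\lambda})$. It has a unique Lipschitz continuous solution $z:[0,+\infty)\to H$ (see \cite[Ch.~III]{Brezis}).

\begin{lemma}\label{Lflow}
We have $|\dt z|\le2\rho/\lambda$ a.e. Moreover, for every $t\ge0$:
\begin{itemize}
\item[\rm(i)] $z(t)$ lies between $0$ and $\chi_0$ a.e.\ in $\Omega$;
\item[\rm(ii)] $\|B_\lambda z(t)\|_\infty\ge\Lambda_\lambda-\rho t$, and $z(t)=0$ if $\rho t\ge\Lambda_\lambda$;
\item[\rm(iii)] $z(t)\in V$ with $\|\nabla z(t)\|_H^2\le c/\lambda$, and $z(t)\in V_0$ if $\rho t\ge\lambda\|\chi_0\|_\infty$.
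\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{res}, $\lambda\dt z=-\rho(\eta-J_\lambda\eta)$, and $|J_\lambda\eta|\le1$. This gives the bound on $\dt z$ and shows that $z\,\dt z\le0$ a.e. So, for a.e.\ $x$, the absolutely continuous function $z(x,\cdot)$ has nonincreasing modulus, which proves (i). In particular, if $z(x,t)\ne0$, then $\eta(x,s)=\sign z(x,t)$ for a.e.\ $s<t$. Integrating \eqref{flow}, we arrive at an obstacle problem of the kind found in \cite{BCNO}:
\begin{equation}\label{obst}
B_\lambda(\chi_0-z(t))\in\rho t\sign z(t).
\end{equation}
The first part of (ii) follows at once. Testing \eqref{obst} by $z(t)$ gives $\|z(t)\|_{*,\lambda}^2\le(\Lambda_\lambda-\rho t)\|z(t)\|_1$, hence the second part.

Let $q:=\D(\chi_0-z(t))+\lambda\chi_0$. By (i) and \eqref{init}, $\|q\|_{H^2(\Omega)}\le c$. Moreover, \eqref{obst} means that
\[
\lambda z(t)=(q-\rho t)^+-(q+\rho t)^- .
\]
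Thus $z(t)\in V$. As the trace of $q$ is that of $\lambda\chi_0$, the last claim of (iii) follows too. Finally,
\[
\lambda\|\nabla z(t)\|_H^2=\iO\nabla q\cdot\nabla z(t)=-\iO z(t)\Delta q+\int_\Gamma z(t)\dn q\le c\|\chi_0\|_\infty\|q\|_{H^2(\Omega)}\le c.\qedhere
\]
\end{proof}

We set $t_1:=\Lambda_\lambda/\rho\le c/\rho$, which is less than $T$ for large $\rho$.

\begin{lemma}\label{Lerr}
For every $t\in[0,t_1]$ we have $\|\chi(t)-z(t)\|_{*,\tau}^2\le c/(\rho\lambda)$.
\end{lemma}

\begin{proof}
Let $\psi:=\phi^*(0)+z$ and $e:=\phi-\psi$. Then $e(0)=0$ and $e=\chi-z+d$, where $d:=\phi^*-\phi^*(0)$ satisfies $|d|\le c/\rho$ for $t\le t_1$. So it suffices to estimate $e$. We subtract \eqref{flow} from \eqref{red} and test by $e$:
\begin{align*}
&\frac12\frac d{dt}\|e\|_{*,\tau}^2+\iO\nabla\phi\cdot\nabla e+\iO\xi e+\rho\iO(\zeta-\eta)e\\
&\qquad=\iO(f-\pi(\phi))e+(\lambda-\tau)\iO e\,\dt z .
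\end{align*}
By Lemma~\ref{Lflow}(iii), $\iO\nabla\phi\cdot\nabla e\ge\frac12\|\nabla e\|_H^2-c/\lambda$. By part (i), $\psi$ lies between $\phi^*(0)$ and $\phi_0$. Convexity and \eqref{init} thus give $\iO\xi e\ge-\iO\Beta(\psi)\ge-c$. As $\sign$ is monotone, $\rho\iO(\zeta-\eta)e\ge-2\rho\|d\|_1\ge-c$. Since $f$ and $\psi$ are bounded, the first integral on the right is at most $c(1+\|e\|_H^2)$. Using \eqref{ehr} and $t_1\le c/\rho$, we deduce that
\begin{equation}\label{err}
\|e(t)\|_{*,\tau}^2\le\frac c{\rho\lambda}+c\int_0^t\|e\|_*^2+2(\lambda-\tau)\int_0^t\!\!\iO e\,\dt z .
\end{equation}

To treat the last term, we write $e=\omega-z$ with $\omega:=\phi-\phi^*(0)$. By \eqref{energy}, $\|\omega(t)\|_1\le c$ for all $t$. First, $-\int_0^t\!\iO z\,\dt z\le\frac12\|\chi_0\|_H^2$. Next, put $t_0:=\lambda\|\chi_0\|_\infty/\rho$. The bound on $\dt z$ gives
\[
\int_0^{\min\{t,t_0\}}\!\!\iO\omega\,\dt z\le c\,t_0\,\frac\rho\lambda\le c .
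\]
After time $t_0$, the function $z$ takes values in $V_0$. For $t>t_0$ we may therefore integrate by parts in time. (To justify this, replace $\omega$ by $J_\eps\omega$ and use that $J_\eps\to I$ strongly in $H$ and in $V_0^*$.) We obtain
\begin{align*}
\int_{t_0}^t\!\iO\omega\,\dt z&=\Bigl[\iO\omega z\Bigr]_{t_0}^t-\int_{t_0}^t\langle\dt\phi,z\rangle_{V_0^*,V_0}\\
&\le c+\Bigl(\int_0^T\|\dt\phi\|_*^2\Bigr)^{1/2}\Bigl(\frac{c\,t_1}\lambda\Bigr)^{1/2}\le c\lambda^{-1/2}
\end{align*}
by \eqref{energy} and Lemma~\ref{Lflow}. So the last term of \eqref{err} is at most $c(\lambda-\tau)\lambda^{-1/2}$. This vanishes if $\lambda=\tau$. Otherwise $\lambda=\rho^{-2/3}$, and it is at most $c\lambda^{1/2}=c/(\rho\lambda)$. The Gronwall lemma concludes the proof.
\end{proof}

\step{Conclusion}
Since $z(t_1)=0$, Lemma~\ref{Lerr} gives $\|\chi(t_1)\|_{*,\tau}^2\le c/(\rho\lambda)$. We apply Lemma~\ref{Lext} starting from $t_1$. By \eqref{lam}, $\rho\lambda\ge\rho^{1/3}$ and $\rho\tau^5\lambda^{-2}\le\rho\tau^3\le\rho^{-1/3}$. Hence
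\[
\rho T^*\le\Lambda_\lambda+c\rho^{1/9}(\rho\lambda)^{-4/9}+c\bigl(\rho\tau^5\lambda^{-2}\bigr)^{1/7}\le\Lambda_\lambda+c\rho^{-1/27}+c\rho^{-1/21}.
\]

Conversely, either $\rho T^*\ge\Lambda_\lambda$ or $T^*<t_1$. In the second case, $\chi(T^*)=0$ and Lemma~\ref{Lerr} imply $\|\D z(T^*)\|_H\le c\|z(T^*)\|_*\le c\rho^{-1/6}$. By Lemma~\ref{Lflow}(i), $z(T^*)$ is bounded in $L^\infty(\Omega)$, and so $\D z(T^*)$ is bounded in $H^2(\Omega)$. Lemma~\ref{Lflow}(ii) and \eqref{gn} then yield
\[
\Lambda_\lambda-\rho T^*\le\|\D z(T^*)\|_\infty+\lambda\|z(T^*)\|_\infty\le c\rho^{-1/24}+c\lambda .
\]
Finally, $|\Lambda_\lambda-\Lambda_\tau|\le\lambda\|\chi_0\|_\infty\le c\rho^{-4/9}$. This proves \eqref{sharp} and completes the proof of Theorem~\ref{Tmain}.\qed

{\small
\begin{thebibliography}{99}

\bibitem{ADS} S.N. Antontsev, J.I. D\'{\i}az, S. Shmarev, ``Energy Methods for Free Boundary Problems'', Birkh\"auser, Boston, 2002.

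\bibitem{Barbu} V. Barbu, ``Nonlinear Differential Equations of Monotone Types in Banach Spaces'', Springer, New York, 2010.

\bibitem{BCGMR} V. Barbu, P. Colli, G. Gilardi, G. Marinoschi, E. Rocca, Sliding mode control for a nonlinear phase-field system, {\it SIAM J. Control Optim.} {\bf 55} (2017), 2108--2133.

\bibitem{BBH} F. Bethuel, H. Brezis, F. H\'elein, Asymptotics for the minimization of a Ginzburg--Landau functional, {\it Calc. Var. Partial Differential Equations} {\bf 1} (1993), 123--148.

\bibitem{BF} M. Bonforte, A. Figalli, Total variation flow and sign fast diffusion in one dimension, {\it J. Differential Equations} {\bf 252} (2012), 4455--4480.

\bibitem{Brezis} H. Brezis, ``Op\'erateurs Maximaux Monotones et Semi-groupes de Contractions dans les Espaces de Hilbert'', North-Holland, Amsterdam, 1973.

\bibitem{BCNO} A. Briani, A. Chambolle, M. Novaga, G. Orlandi, On the gradient flow of a one-homogeneous functional, {\it Confluentes Math.} {\bf 3} (2011); arXiv:1109.6765.

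\bibitem{BBCN} L. Bungert, M. Burger, A. Chambolle, M. Novaga, Nonlinear spectral decompositions by gradient flows of one-homogeneous functionals, {\it Anal. PDE} {\bf 14} (2021); arXiv:1901.06979.

\bibitem{CG} R. Carles, C. Gallo, Finite time extinction by nonlinear damping for the Schr\"odinger equation, {\it Comm. Partial Differential Equations} {\bf 36} (2011); arXiv:1007.0077.

\bibitem{CGM} P. Colli, G. Gilardi, G. Marinoschi, Solvability and sliding mode control for the viscous Cahn--Hilliard system with a possibly singular potential, {\it Math. Control Relat. Fields} {\bf 11} (2021); arXiv:2004.00982.

\bibitem{CGMR} P. Colli, G. Gilardi, G. Marinoschi, E. Rocca, Sliding mode control for a phase field system related to tumor growth, {\it Appl. Math. Optim.} {\bf 79} (2019); arXiv:1706.03564.

\bibitem{Colt} M. Colturato, Sliding mode control for a diffuse interface tumor growth model coupling a Cahn--Hilliard equation with a reaction-diffusion equation, {\it Math. Methods Appl. Sci.} {\bf 43} (2020).

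\bibitem{GLSS} H. Garcke, K.F. Lam, E. Sitka, V. Styles, A Cahn--Hilliard--Darcy model for tumour growth with chemotaxis and active transport, {\it Math. Models Methods Appl. Sci.} {\bf 26} (2016), 1095--1148.

\bibitem{LRC} M. Labbadi, C. Roman, Y. Chitour, On robust fixed-time stabilization of the Cauchy problem in Hilbert spaces, arXiv:2601.08335 (2026).

\bibitem{Mar} G. Marinoschi, Minimal time sliding mode control for evolution equations in Hilbert spaces, arXiv:1906.11918 (2019).

\bibitem{OF} A. Ovseevich, A. Fedorov, Asymptotically optimal control for a simplest distributed system, arXiv:1612.01485 (2016).

\bibitem{Simon} J. Simon, Compact sets in the space $L^p(0,T;B)$, {\it Ann. Mat. Pura Appl. (4)} {\bf 146} (1987), 65--96.

\bibitem{Utkin} V. Utkin, ``Sliding Modes in Control and Optimization'', Springer, Berlin, 1992.

\end{thebibliography}
}

\end{document}
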